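\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cof}{\mathrm{cof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Smallness in Topology by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen classified the small objects, in five senses of the word, in the categories of topological spaces, T$_0$-spaces, T$_1$-spaces and Hausdorff spaces. We give a short and self-contained proof of this classification. It needs neither Ramsey's Theorem, nor the lattice of T$_1$-topologies, nor maximal almost disjoint families.

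One of the twenty entries has to be corrected. A T$_1$-space is finitely small with respect to embeddings exactly when it is compact, whether or not it is countable. The original answer, `countable and compact', is the right one when the chains in the definition of smallness are not required to be continuous. We prove both statements.
\end{abstract}

\medskip
{\it Keywords:} finitely presentable object, finitely generated object, finitely small object, directed colimit, separation axiom, compact space.

{\it Mathematics Subject Classification:} 54B30, 18F60, 54D10.

\section{\small Introduction}

An object $X$ of a category $\C$ counts as small when $\C(X,-)$ preserves sufficiently many colimits. Quillen \cite{Q} used colimits of chains for this purpose, and Gabriel and Ulmer \cite{GU} used directed colimits. Let $\M$ be a class of morphisms. One calls $X$ \emph{finitely generated w.r.t.\ $\M$} if $\C(X,-)$ preserves the colimit of each directed diagram with connecting maps in $\M$. For $\M$ the class of all morphisms this defines the \emph{finitely presentable} objects, and for the class of monomorphisms the \emph{finitely generated} ones. One calls $X$ \emph{finitely small w.r.t.\ $\M$} if preservation is demanded for \emph{continuous chains} in $\M$ only. Here a chain $(Z_i)_{i<\alpha}$ is indexed by a limit ordinal $\alpha>0$. It is continuous if, for each limit ordinal $0<j<\alpha$, the object $Z_j$ is the colimit in $\C$ of $(Z_i)_{i<j}$.

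Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen \cite{AHRT} worked out what these notions mean in the categories $\Top$, $\Top_0$, $\Top_1$ and $\Haus$ of all spaces, T$_0$-spaces, T$_1$-spaces and Hausdorff spaces. Hu\v{s}ek \cite{Hu} later completed and unified their results on reflective subcategories, using final generation by directed systems of spaces with finitely many accumulation points. Our aim is to prove the classification for the four categories directly, by testing a space against a few explicit diagrams. We use only textbook facts, and no result of \cite{AHRT} or \cite{Hu}.\footnote{All numbers and comments concerning \cite{AHRT} refer to the arXiv version of February 2023. We have not seen the journal version, and we know \cite{Hu} only from its abstract.} The following subsections say what is new and what is borrowed.

\subsection{\small Small topological spaces}

That finitely generated spaces are finite and discrete goes back to \cite{GU}, whose proof was repaired in \cite[Section 2]{AHRT}. Our Example \ref{E:tails} is a two-point version of the repaired construction, with enough open sets added to make it T$_0$. A single chain therefore serves for both $\Top$ and $\Top_0$, and the separate Example 5.2 of \cite{AHRT} is not needed. The general facts in Section 2 and the test with indiscrete spaces are standard and essentially occur in \cite[Sections 2 and 3]{AHRT}. We include their short proofs.

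\subsection{\small Small Hausdorff spaces}

Like \cite{AHRT}, we use an example of Herrlich \cite{He}. Writing its stages as topological sums removes the case distinctions from the verification. In Section 7 we also treat reflective subcategories of $\Haus$. There the one-point compactification of $\mathbb Q$ replaces the construction on $\beta(\mathbb N)$ and the two lemmas behind \cite[Theorem 7.4]{AHRT}.

\subsection{\small Small T$_1$-spaces}

In \cite{AHRT}, finite generation is settled by means of the lattice of T$_1$-topologies, and finite generation w.r.t.\ embeddings by means of a maximal almost disjoint family of subspaces of a cofinite space. We keep the cofinite space but use the subsets lying outside a free ultrafilter. This gives both results in a few lines.

Theorem 6.4(2) of \cite{AHRT} says that a T$_1$-space is finitely small w.r.t.\ embeddings if, and only if, it is countable and compact. With continuous chains, as in the definition given there and above, \emph{this is false}: the unit interval is a counterexample. We prove that the correct condition is compactness. We also prove the original statement for chains that need not be continuous. The argument for compact spaces is familiar in homotopy theory. See Hovey \cite[Proposition 2.4.2]{Ho} for closed inclusions, Dugger and Isaksen \cite[Lemma A.3]{DI} for sequences of `relative-T$_1$' inclusions, and Gaucher \cite[Section 2]{Ga} for transfinite towers of these. Our Proposition \ref{P:compact} is the Dugger--Isaksen argument, carried out transfinitely.

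\subsection{\small Small T$_0$-spaces}

To show that an infinite T$_0$-space is not finitely small w.r.t.\ embeddings, \cite{AHRT} applies Ramsey's Theorem to the specialization order and examines the resulting cases. We use instead the classical embedding into a power set with the Scott topology \cite{Sc}. Such a power set is the colimit of any directed cover by subspaces containing all the finite sets, so it suffices to delete a sequence of points and to put them back one at a time.

\medskip
The result to be proved is the following.

\begin{theorem}\label{main}
The finitely presentable objects, the finitely generated objects, the objects finitely generated w.r.t.\ embeddings, those finitely small w.r.t.\ embeddings, and those finitely generated w.r.t.\ open embeddings are as listed:
\begin{center}
\upshape\small
\begin{tabular}{l|c|c|c|c|c}
 & f.p. & f.g. & f.g.\ emb. & f.\ small emb. & f.g.\ open emb.\\ \hline
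$\Top$ & finite discrete & finite discrete & finite & finite & compact\\
$\Top_0$ & empty & empty & finite & finite & compact\\
$\Top_1$ & empty & finite & finite & compact & compact\\
$\Haus$ & empty & empty & empty & empty & compact
\end{tabular}
\end{center}
Moreover, the hom-functor of a space in $\Top_1$ preserves the colimits of all chains of embeddings, continuous or not, exactly when the space is countable and compact.
\end{theorem}

Compactness includes no separation axiom, and countable sets may be finite. The last column is Theorem \ref{T:open}. The rest consists of Theorems \ref{T:Top}, \ref{T:Haus}, \ref{T:T0}, \ref{T:T1} and \ref{T:chains}.

\section{\small Directed unions}

In Sections 2--6, $\C$ is one of our four categories. It is reflective in $\Top$, hence cocomplete, and its monomorphisms are the injective maps. A colimit formed in $\Top$ that lies in $\C$ is also a colimit in $\C$.

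\begin{definition}
A space $X\in\C$ \emph{respects} a directed diagram $(Z_i)$ in $\C$ if $\C(X,-)$ preserves its colimit $c_i:Z_i\to Z$. This means:
\begin{itemize}
\item[(i)] each morphism $X\to Z$ factorizes through some $c_i$;
\item[(ii)] two morphisms $X\to Z_i$ merged by $c_i$ are merged by a connecting map.
\end{itemize}
\end{definition}

The empty space respects all directed diagrams. Each of the first three properties in the table implies the next one, and we use this without further mention.

We regard a directed diagram of injective maps as a directed family of sets $Z_i$, each with its own topology. Its colimit in $\Top$ is the union $Z$. A subset of $Z$ is open (or closed) exactly when its traces on cofinally many $Z_i$ are.

\begin{lemma}\label{L:union}
Let $Z$ be such a union.
\begin{itemize}
\item[\rm(1)] If all $Z_i$ are T$_1$, then so is $Z$.
\item[\rm(2)] If the connecting maps are embeddings, each $Z_i$ is a subspace of $Z$. If, in addition, all $Z_i$ are T$_0$, then so is $Z$.
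\item[\rm(3)] If the connecting maps are open embeddings, each $Z_i$ is an open subspace of $Z$. If, in addition, all $Z_i$ are Hausdorff, then so is $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Singletons have closed traces.

(2) Let $F$ be closed in $Z_i$, and let $F_j$ be its closure in $Z_j$ for $j\ge i$. Then $F_k\cap Z_j=F_j$ for $k\ge j$. Thus $\bigcup_k F_k$ has trace $F_j$ on each $Z_j$ with $j\geq i$. It is therefore closed in $Z$, and its trace on $Z_i$ is $F$.

(3) An open subset of $Z_i$ is open in every later $Z_j$, hence in $Z$.

The separation claims in (2) and (3) follow because any two points lie in a common $Z_i$.
\end{proof}

Consequently, if the union $Z$ of a directed diagram of embeddings lies in $\C$, then $X$ respects the diagram exactly when each continuous map $X\to Z$ has its image in some $Z_i$.

\begin{corollary}\label{C:finite}
Finite discrete spaces are finitely presentable in $\Top$ and finitely generated in $\Top_1$. In $\Top$ and $\Top_0$, finite spaces are finitely generated w.r.t.\ embeddings.
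\end{corollary}

\begin{proof}
For finite discrete $X$, the functor $\Top(X,-)$ is a finite power of the forgetful functor, so it preserves directed colimits. The claim for $\Top_1$ now follows from Lemma \ref{L:union}(1). The last claim follows from Lemma \ref{L:union}(2), since a finite subset of $Z$ lies in some $Z_i$.
\end{proof}

The next lemma is a form of the classical description of compactness by well-ordered open covers.

\begin{lemma}\label{L:cover}
A non-compact space $X\in\C$ fails to respect some continuous chain of open embeddings.
\end{lemma}

\begin{proof}
Choose an open cover $(U_i)_{i<\kappa}$ without a finite subcover, with the cardinal $\kappa$ as small as possible. For $j<\kappa$ put $Z_j=\bigcup_{i<j}U_i$. By minimality, $Z_j\neq X$. A directed union of open subspaces is their colimit, so the $Z_j$ form a continuous chain with colimit $X$. The identity of $X$ factorizes through no $Z_j$.
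\end{proof}

\begin{theorem}\label{T:open}
A space in $\C$ is finitely generated w.r.t.\ open embeddings exactly when it is compact.
\end{theorem}

\begin{proof}
By Lemma \ref{L:union}, a directed union of open embeddings lies in $\C$ and has the $Z_i$ as a directed open cover. So each of its compact subsets lies in some $Z_i$. Lemma \ref{L:cover} gives the converse.
\end{proof}

All entries `empty' will come from one observation.

\begin{lemma}\label{L:merge}
If two points of some $Z_i$ are merged by the colimit map in $\C$, but by no connecting map, then no non-empty space respects the diagram.
\end{lemma}

\begin{proof}
The constant maps with these two values violate (ii).
\end{proof}

\section{\small Smallness in $\Top$}

\begin{example}\label{E:tails}
Add two points $a,b$ to $\omega$, and put $T_k=\{k,k+1,\dots\}\cup\{b\}$. Let $Z_n$ be the set $\omega\cup\{a,b\}$ with the non-empty open sets
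$$T_k\cup\{a\}\quad(k\ge0)\qquad\text{and}\qquad T_k\quad(k\ge n).$$
These sets are closed under non-empty unions and finite intersections. The space $Z_n$ is T$_0$, because $T_n$ distinguishes $b$ from $a$, and $T_{k+1}\cup\{a\}$ distinguishes $k$ from $a$, from $b$ and from all larger numbers.

The identity maps $Z_n\to Z_{n+1}$ form a chain of monomorphisms. In its colimit $Z$ in $\Top$, only the sets $T_k\cup\{a\}$ and $\emptyset$ remain open. Hence $\{a,b\}$ is an indiscrete subspace of $Z$.
\end{example}

\begin{theorem}\label{T:Top}
In $\Top$, the finitely presentable objects and the finitely generated objects are the finite discrete spaces. The objects finitely generated, or finitely small, w.r.t.\ embeddings are the finite spaces.
\end{theorem}

\begin{proof}
By Corollary \ref{C:finite}, two implications remain.

(1) \emph{A finitely generated space $X$ is discrete.} Given $A\subseteq X$, let $f$ send $A$ to $b$ and $X\setminus A$ to $a$. Then $f$ is continuous as a map into the space $Z$ above, hence also as a map into some $Z_n$. So $A=f^{-1}(T_n)$ is open.

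(2) \emph{An infinite space $X$ is not finitely small w.r.t.\ embeddings.} Choose distinct points $x_0,x_1,\dots$ and give the sets $Y_n=X\setminus\{x_k\mid k\ge n\}$ the indiscrete topology. Their colimit $Y$ is indiscrete, since any two points lie in a common $Y_n$. The identity map $X\to Y$ is thus continuous, and it factorizes through no $Y_n$.
\end{proof}

\section{\small Smallness in $\Haus$}

\begin{example}[Herrlich \cite{He}]\label{E:Herrlich}
Let $C$ be a Hausdorff space with disjoint closed sets $A,B$ that have no disjoint open neighbourhoods. For instance, refine the real line by declaring $B=\{1,\frac12,\frac13,\dots\}$ closed, and take $A=\{0\}$. Let $(C_k,A_k,B_k)$, $k<\omega$, be copies of $(C,A,B)$.

Form $A^{n}$ by adding to the open subspace $\coprod_{k\ge n}A_k$ a point $a$ with basic neighbourhoods $\{a\}\cup\bigcup_{k\ge m}A_k$, $m\ge n$. Each $A_k$ is clopen in $A^n$, so $A^n$ is Hausdorff, and $A^n=A_n+A^{n+1}$. Form $B^n$ in the same way, with a point $b$. The topological sums
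$$Z_n=C_0+\dots+C_{n-1}+A^n+B^n$$
are Hausdorff, and the closed embeddings $A_n+B_n\to C_n$ induce closed embeddings $Z_n\to Z_{n+1}$.
\end{example}

\begin{theorem}\label{T:Haus}
In $\Haus$, only the empty space is finitely small w.r.t.\ embeddings. Hence it is the only space with any of the first four properties in the table.
\end{theorem}

\begin{proof}
Let $c_n:Z_n\to H$ be the colimit of the above chain in $\Haus$. Suppose that $c_0(a)\ne c_0(b)$, and separate these points by disjoint open sets $U,V$. For large $k$ we have $c_0[A_k]\subseteq U$ and $c_0[B_k]\subseteq V$. Then the preimages of $U$ and $V$ under $c_{k+1}$ separate $A_k$ from $B_k$ in $C_k$, which is impossible. So $c_0(a)=c_0(b)$, and Lemma \ref{L:merge} applies.
\end{proof}

\section{\small Smallness in $\Top_0$}

For a set $I$, give the power set $\mathcal P(I)$ the topology with basic open sets
$${\uparrow}F=\{S\subseteq I\mid F\subseteq S\},\qquad F\subseteq I\text{ finite}.$$
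This is a T$_0$-space, the $I$-th power of the Sierpi\'nski space.

\begin{lemma}\label{L:power}
The space $\mathcal P(I)$ is the colimit of any directed cover by subspaces $Z_i$, each of which contains all finite subsets of $I$ as points.
\end{lemma}

\begin{proof}
Let $W$ have open trace on each $Z_i$, and let $S\in W\cap Z_i$. There is a finite $F\subseteq S$ with ${\uparrow}F\cap Z_i\subseteq W$. Since $F\in Z_i$, we get $F\in W$. For every $j$, the set $W\cap Z_j$ is now a neighbourhood of $F$ in $Z_j$, so it contains ${\uparrow}F\cap Z_j$. Hence $S\in{\uparrow}F\subseteq W$, and $W$ is open.
\end{proof}

\begin{theorem}\label{T:T0}
In $\Top_0$, only the empty space is finitely generated or finitely presentable. The objects finitely generated, or finitely small, w.r.t.\ embeddings are the finite spaces.
\end{theorem}

\begin{proof}
The colimit in $\Top_0$ of the chain in Example \ref{E:tails} merges $a$ and $b$. So the first claim follows from Lemma \ref{L:merge}.

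By Corollary \ref{C:finite}, it remains to show that a T$_0$-space $X$ with distinct points $x_0,x_1,\dots$ is not finitely small w.r.t.\ embeddings. Let $\tau$ be the topology of $X$, let $I$ be the disjoint union $\tau+\omega$, and define
$$f:X\to\mathcal P(I),\qquad f(x)=\{U\in\tau\mid x\in U\}+\omega.$$
The map $f$ is continuous, since $f^{-1}({\uparrow}F)$ is the intersection of the finitely many members of $F\cap\tau$. It is injective because $X$ is T$_0$. Its values are infinite sets, so Lemma \ref{L:power} shows that $\mathcal P(I)$ is the colimit of the chain of subspaces
$$Z_n=\mathcal P(I)\setminus\{f(x_k)\mid k\ge n\}\qquad(n<\omega).$$
As $f(x_n)\notin Z_n$, the map $f$ factorizes through none of them.
\end{proof}

\begin{remark}
This also bypasses a gap in the proof of \cite[Theorem 5.1]{AHRT}. There, an increasing sequence of closed sets $X_n\subseteq X$ is used to map $X$ into the colimit of the finite chains $\{0,\dots,n,\infty\}$. The set $\omega$ is closed in that colimit, whereas its preimage $\bigcup_nX_n$ need not be closed.
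\end{remark}

\section{\small Smallness in $\Top_1$}

The first example takes care of finite presentability. For similar examples on the circle, see \cite[p.~422]{Du} and \cite[Example 10]{BG}.

\begin{example}\label{E:shift}
Consider the chain $2^\omega\to2^\omega\to\cdots$ of Cantor spaces in which each map is the shift $(t_0,t_1,\dots)\mapsto(t_1,t_2,\dots)$. It never merges the constant sequences $\bar0$ and $\bar1$. But every cocone $(c_n)$ into a T$_0$-space merges them. Indeed, $c_0$ has the value $c_0(\bar0)$ on the dense set of eventually zero sequences, and likewise has the value $c_0(\bar1)$ on a dense set. So an open set containing one of these values contains the other.
\end{example}

We write $X_\cof$ for a set $X$ with the cofinite topology.

\begin{lemma}\label{L:cof}
Let a T$_1$-space $X$ be covered by a directed family $\mathcal Y$ of proper subsets. Suppose that every infinite subset of $X$ has infinite intersection with some member of $\mathcal Y$. Then $X$ does not respect the diagram of embeddings $(Y_\cof)_{Y\in\mathcal Y}$.
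\end{lemma}

\begin{proof}
Let $P$ be an infinite closed subset of the colimit. For all sufficiently large $Y\in\mathcal Y$, the set $P\cap Y$ is infinite and closed in $Y_\cof$, so it equals $Y$. Thus $P=X$, and the colimit is $X_\cof$. The identity map $X\to X_\cof$ is continuous and factorizes through no $Y_\cof$.
\end{proof}

\begin{proposition}\label{P:compact}
In $\Top_1$, a compact space respects every continuous chain of embeddings.
\end{proposition}

\begin{proof}
Let $(Z_i)_{i<\alpha}$ be such a chain, with colimit $Z_\alpha$. By Lemma \ref{L:union}(1), each limit stage, including $Z_\alpha$, is the colimit in $\Top$ of the earlier stages. In particular, each point outside $Z_0$ lies in a layer $L_j=Z_{j+1}\setminus Z_j$.

Suppose that a compact set $K\subseteq Z_\alpha$ lies in no $Z_i$ with $i<\alpha$. Form $A\subseteq K$ by choosing one point of $K$ from each layer that $K$ meets. Then $A$ lies in no such $Z_i$ either.

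Fix $i<\alpha$. We construct increasing sets $V_j$, for $i\le j\le\alpha$, with $V_j$ open in $Z_j$ and $V_j\cap A\subseteq Z_i$. Start with $V_i=Z_i$. To obtain $V_{j+1}$, take an open subset of $Z_{j+1}$ with trace $V_j$ on $Z_j$, and remove from it the set $A\cap L_j$. That set has at most one point and so is closed. For a limit ordinal $j$, put $V_j=\bigcup_{i\le k<j}V_k$. Its trace on $Z_l$, for $i\le l<j$, is the open set $\bigcup_{l\le k<j}(V_k\cap Z_l)$, so $V_j$ is open in $Z_j$.

The last set $W_i:=V_\alpha$ is open in $Z_\alpha$, contains $Z_i$, and satisfies $W_i\cap A\subseteq Z_i$. Finitely many of the sets $W_i$ cover $K$. Hence $A\subseteq Z_i$ for the largest index $i$ involved, a contradiction.
\end{proof}

\begin{theorem}\label{T:T1}
A space in $\Top_1$ is
\begin{itemize}
\item[\rm(1)] finitely presentable exactly when it is empty;
\item[\rm(2)] finitely generated, or finitely generated w.r.t.\ embeddings, exactly when it is finite;
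\item[\rm(3)] finitely small w.r.t.\ embeddings exactly when it is compact.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{L:merge} to Example \ref{E:shift}.

(2) Finite T$_1$-spaces are discrete, hence finitely generated by Corollary \ref{C:finite}. If $X$ is infinite, let $\mathcal Y$ consist of the subsets \emph{not} belonging to a fixed free ultrafilter on $X$. This is a directed cover by proper subsets. Any infinite set splits into two infinite parts, and at least one of them lies in $\mathcal Y$. So Lemma \ref{L:cof} applies.

(3) Combine Proposition \ref{P:compact} and Lemma \ref{L:cover}.
\end{proof}

\begin{theorem}\label{T:chains}
A space $X$ in $\Top_1$ respects all chains of embeddings, continuous or not, exactly when it is countable and compact.
\end{theorem}

\begin{proof}
Let $X$ be countable and compact. For a chain of uncountable cofinality, the countable image of $X$ lies in one stage. Any other chain has a cofinal subchain indexed by $\omega$, and Proposition \ref{P:compact} applies to that subchain.

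Conversely, compactness is necessary by Lemma \ref{L:cover}. If $X$ is uncountable, choose distinct points $x_i$, $i<\omega_1$. Every countable subset of $X$ lies in one of the sets $Y_i=X\setminus\{x_k\mid i\le k<\omega_1\}$, so Lemma \ref{L:cof} applies to this chain.
\end{proof}

\begin{remark}
In the proof of \cite[Theorem 6.4(2)]{AHRT}, an uncountable space $X$ is excluded by writing $X_\cof$ as the union of the initial segments of a well-ordering. That chain is continuous in $\Set$ but not in $\Top_1$. Its stage $\omega$ is an infinite cofinite space, while the colimit of the earlier, finite stages is discrete. The chain $(Y_i)$ above is also continuous in $\Set$. So `countable and compact' is the right answer, too, if continuity is required of the underlying sets only.
\end{remark}

\section{\small Smallness in full reflective subcategories of $\Top$}

This section is not needed for Theorem \ref{main}. It shows that the same method yields Theorems 3.15 and 7.4 of \cite{AHRT}, the former under a weaker hypothesis. For further results on reflective subcategories, which we do not reprove, see \cite[Section 7]{AHRT} and \cite{Hu}. The space in part (2) below is a classical non-Hausdorff space \cite[Example 35]{SS}.

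\begin{theorem}
Let $\C$ be a full, isomorphism-closed, reflective subcategory of $\Top$ containing the discrete space $2$.
\begin{itemize}
\item[\rm(1)] If $\C\subseteq\Top_0$, only the empty space is finitely presentable in $\C$.
\item[\rm(2)] If $\C\subseteq\Haus$, only the empty space is finitely generated w.r.t.\ embeddings in $\C$.
\end{itemize}
\end{theorem}

\begin{proof}
A closed subspace of a power $2^I$ is an intersection of clopen sets, hence an equalizer of two maps $2^I\to2^J$. Being closed under limits, $\C$ therefore contains all zero-dimensional compact Hausdorff spaces. Lemma \ref{L:merge} holds in $\C$ with the same proof, so (1) follows from Example \ref{E:shift}.

For (2), consider in the one-point compactification $\mathbb Q\cup\{\infty\}$ the subspaces $K\cup D\cup\{\infty\}$, where $K\subseteq\mathbb Q$ is compact and $D\subseteq\mathbb Q$ is closed and discrete. They form a directed cover. Each of them lies in $\C$, being the sum of $K$ and the one-point compactification of the discrete space $D\setminus K$.

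The colimit cocone in $\C$ amounts to a map $c$ from $\mathbb Q\cup\{\infty\}$ to a Hausdorff space that is continuous on each of these subspaces. It is sequentially continuous on $\mathbb Q$, hence continuous there. Suppose that disjoint open sets $U,V$ separate $c(0)$ from $c(\infty)$. Then $c^{-1}(U)$ contains an open interval of $\mathbb Q$ around $0$. In it, take a sequence converging in $\mathbb R$ to an irrational number. Its terms form an infinite closed discrete set $D\subseteq\mathbb Q$. By continuity on $D\cup\{\infty\}$, almost all of them lie in $c^{-1}(V)$, a contradiction. So $c(0)=c(\infty)$, and Lemma \ref{L:merge} applies.
\end{proof}

\end{document}
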